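# Bounds on Direct CP Violation in $\Lambda_b\to n(\Lambda)\pi^+\pi^-$ via $\rho-\omega$ Mixing for Arbitrary Strong Phases

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the peak CP asymmetry near the $\omega$ resonance in $\Lambda_b\to f\pi^+\pi^-$ ($f=n$ or $\Lambda$) obeys a lower bound which holds for all values of the strong phases. For each helicity we obtain the peak in closed form, without assuming factorization. We find the necessary and sufficient condition on the moduli of the amplitudes under which no choice of phases can remove the asymmetry, and we determine its exact minimum in the range relevant to these decays. A bound is also proved for the sum over helicities in four fixed mass bins. With equal tree amplitudes for $\rho^0$ and $\omega$, moduli taken from factorization and arbitrary penguin phases, the peak exceeds 33% for $f=n$ throughout $2\le N_c\le3$, and 14% for $f=\Lambda$ at $N_c=2$.

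**PACS Numbers**: 11.30.Er, 12.15.Hh, 13.30.Eg, 14.20.Mr

## I. Introduction

CP violation in baryon decays was established in 2025, when LHCb observed it in $\Lambda_b\to pK^-\pi^+\pi^-$ [1]. Predicting such asymmetries remains difficult. They depend on strong phases which are poorly known, and the contributions of different partial waves may cancel [2]. The decay $\Lambda_b\to\Lambda\pi^+\pi^-$ has also been observed, with an integrated asymmetry compatible with zero [3].

A narrow resonance supplies a known, rapidly varying phase [4]. Following Lipkin [5], Enomoto and Tanabashi [6] and Gardner, O'Connell and Thomas [7] used $\rho-\omega$ mixing for this purpose in $B$ decays. Guo and Thomas [8] applied it to $\Lambda_b\to n(\Lambda)\pi^+\pi^-$. In factorization with an effective color number $N_c=2$ they found peak asymmetries of magnitude 50–66% for the neutron and 68–76% for the $\Lambda$. Later calculations for these baryon channels [9, 10, 11] also take the strong phases from a model.

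The dependence on those phases has so far been addressed only in part. In Refs. [6, 7] the effect was found to survive when the short-distance absorptive parts are switched off. Guo, Lü and Zhang [12], building on Ref. [13], recently separated the $\rho-\omega$ interference into two terms, containing sines and cosines of the strong phases, and proposed an observable for the term lost on integration. A similar complementarity holds for angular correlations in baryon decays [14], and a dispersive treatment including the $\omega$ is available for $B$ decays [15]. To our knowledge, none of these works bounds the asymmetry from below when all phases vary at once.

In this paper we find such a bound. Its existence is not automatic, since the $\rho$, $\omega$ and interference terms can cancel at every value of the mass. We determine exactly when this can happen. The derivation uses the standard form of the $\rho-\omega$ line shape, and factorization enters only when numbers are inserted.

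Section II contains the formalism, the closed form of the peak asymmetry and the bounds. In Sect. III we evaluate them for the two $\Lambda_b$ decays. Section IV summarizes the results and their limitations.

## II. CP violation for arbitrary strong phases

### II.1 Formalism

The decay $\Lambda_b\to fV$ ($V=\rho^0,\omega$) has four helicity configurations, $(\lambda_f,\lambda_V)=(\pm\frac12,0)$ and $\pm(\frac12,1)$. Until II.5 we consider one of them. Let $A_V$ be its amplitude and $\bar A_V$ that of the CP-conjugate configuration. To first order in isospin violation [7, 8],

$$A=\frac{g_\rho}{s_\rho}\left(A_\rho+\frac{\tilde\Pi_{\rho\omega}}{s_\omega}A_\omega\right),\qquad s_V=s-m_V^2+im_V\Gamma_V, \tag{1}$$

and likewise for $\bar A$. Here $\sqrt s$ is the $\pi^+\pi^-$ mass, $g_\rho$ the $\rho\pi\pi$ coupling and $\tilde\Pi_{\rho\omega}$ the effective mixing amplitude. The $A_V$ and $\bar A_V$ are constant across the resonance and otherwise arbitrary. We define

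$$u=\frac{s-m_\omega^2}{m_\omega\Gamma_\omega},\qquad \chi=\frac{\tilde\Pi_{\rho\omega}}{m_\omega\Gamma_\omega},\qquad v_V=\begin{pmatrix}A_V\\ \bar A_V\end{pmatrix},\qquad v(u)=(u+i)v_\rho+\chi v_\omega . \tag{2}$$

Experimentally $|\chi|\simeq0.5$. With $Z={\rm diag}(1,-1)$, the asymmetry and its peak value are

$$a(u)=\frac{|A|^2-|\bar A|^2}{|A|^2+|\bar A|^2}=\frac{v^\dagger Zv}{v^\dagger v},\qquad \hat a=\sup_{u\ {\rm real}}|a(u)| . \tag{3}$$

The $\rho$ line shape cancels in Eq. (3), and a term in $\tilde\Pi_{\rho\omega}$ proportional to $s_\omega$ only redefines $v_\rho$. Any other correction to $v(u)$ of relative norm $\epsilon$ changes $a$ by at most $2\epsilon$. This is because the difference of the projectors on the two vectors has eigenvalues of modulus at most $\epsilon$.

For $f=\Lambda$ the four helicities can be separated. Let $\theta_\pi$ and $\theta_p$ be the helicity angles in $V\to\pi^+\pi^-$ and $\Lambda\to p\pi^-$. After integration over the other angles the rate is proportional to

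$$\sum_{\lambda=\pm1/2}(1+2\lambda\alpha_\Lambda\cos\theta_p)\left(|A_{\lambda,0}|^2\cos^2\theta_\pi+\tfrac12|A_{\lambda,2\lambda}|^2\sin^2\theta_\pi\right). \tag{4}$$

The four angular functions are linearly independent, since the decay parameter $\alpha_\Lambda$ is nonzero.

### II.2 The peak asymmetry in closed form

We introduce three real quantities,

$$Y=|A_\rho|^2+{\rm Im}(\chi A_\rho^*A_\omega),\qquad \bar Y=|\bar A_\rho|^2+{\rm Im}(\chi\bar A_\rho^*\bar A_\omega),\qquad K=|\chi|\,|A_\rho\bar A_\omega-\bar A_\rho A_\omega|, \tag{5}$$

and the CP-averaged combinations

$$N=v_\rho^\dagger v_\rho,\qquad R=\frac{v_\omega^\dagger v_\omega}{N},\qquad x=|\chi|\sqrt R,\qquad y=\frac{\chi\,v_\rho^\dagger v_\omega}{N}. \tag{6}$$

Thus $R$ is the ratio of the $f\omega$ and $f\rho^0$ rates. Two-component vectors satisfy $\|v\|^2\|v'\|^2=|v^\dagger v'|^2+|\det(v,v')|^2$, so that

$$Y+\bar Y=N(1+{\rm Im}\,y),\qquad K=N\sqrt{x^2-|y|^2}. \tag{7}$$

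If $K=0$, then $v_\omega$ is parallel to $v_\rho$ and $a$ is constant. We take $K>0$.

At $u_0=-{\rm Re}\,y$ we have $v_\rho^\dagger v(u_0)=i(Y+\bar Y)$ and $|\det(v_\rho,v(u_0))|=K$. Define $\Delta>0$ and $0<\vartheta<\pi$ by

$$N\Delta\cos\vartheta=Y+\bar Y,\qquad N\Delta\sin\vartheta=K . \tag{8}$$

Then $e_1=v_\rho/\sqrt N$ and $e_2=v(u_0)/(\sqrt N\Delta)$ are unit vectors with $e_1^\dagger e_2=i\cos\vartheta$. It follows that

$$f_+=\frac{e_1-ie_2}{2\cos(\vartheta/2)},\qquad f_-=\frac{e_1+ie_2}{2\sin(\vartheta/2)} \tag{9}$$

are orthonormal. We put $u=u_0+\Delta\cot(\psi/2)$ with $0<\psi<2\pi$. Since $v(u)=(u-u_0)v_\rho+v(u_0)$,

$$\frac{v}{\|v\|}=\cos\frac\psi2\,e_1+\sin\frac\psi2\,e_2=e^{i\psi/2}\cos\frac\vartheta2\,f_++e^{-i\psi/2}\sin\frac\vartheta2\,f_- . \tag{10}$$

In the usual Bloch-sphere picture, $v$ runs once around a circle of angular radius $\vartheta$ as the mass crosses the resonance, and $a$ is its height above the equator.

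The matrix $Z$ is Hermitian with eigenvalues $\pm1$. In the basis $f_\pm$ it therefore has diagonal elements $\pm\cos\Theta$ and off-diagonal elements $\sin\Theta\,e^{\pm i\psi_0}$, for some $0\le\Theta\le\pi$ and $\psi_0$. Hence

$$a=\cos\Theta\cos\vartheta+\sin\Theta\sin\vartheta\cos(\psi-\psi_0). \tag{11}$$

Evaluating ${\rm Im}(e_1^\dagger Ze_2)$ in both bases gives $N\Delta\cos\Theta=Y-\bar Y$. We obtain

$$\hat a=|\cos\Theta\cos\vartheta|+\sin\Theta\sin\vartheta=\frac{|Y^2-\bar Y^2|+K\sqrt{K^2+4Y\bar Y}}{K^2+(Y+\bar Y)^2}. \tag{12}$$

Because $|\cos\Theta|+\sin\Theta\ge1$, Eq. (12) implies

$$\hat a\ge\min(\sin\vartheta,|\cos\vartheta|),\qquad \cot\vartheta=\frac{1+{\rm Im}\,y}{\sqrt{x^2-|y|^2}} . \tag{13}$$

This bound involves only CP-averaged data. The averaged spectrum is the $\rho$ line shape multiplied by

$$1+\frac{2u\,{\rm Re}\,y+2\,{\rm Im}\,y+x^2}{1+u^2}, \tag{14}$$

which fixes $y$ once $R$ is known from $\omega\to3\pi$. The ratio $|y|/x$ is the analogue of the coherence factor used for hadronic $\rho-\omega$ production [16]. In a single helicity, any loss of coherence is due to CP violation in the amplitudes.

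No better bound follows from these data. A common unitary transformation of $v_\rho$ and $v_\omega$ preserves $N$, $x$ and $y$ and can give $\Theta$ any value, including $0$ and $\pi/2$.

Most of the peak is reached close to the $\omega$. For $\ell\ge1$, the window $|u-u_0|\le\ell\Delta$ omits an arc of half-length $\psi_1$, where $\cos\psi_1=(\ell^2-1)/(\ell^2+1)$. By Eq. (11) it contains a point with $|a|\ge\hat a\cos\psi_1$. Moreover,

$$\Delta^2=1+2\,{\rm Im}\,y+x^2-u_0^2\le\left(1+\sqrt{x^2-u_0^2}\right)^2,$$

so the window lies within $|u|\le\ell+x\sqrt{1+\ell^2}$. Taking $\ell=4$ and $R\le16$, at least 88% of $\hat a$ is attained within 60 MeV of $m_\omega$.

### II.3 The minimum over all strong phases

In the Standard Model, unitarity of the CKM matrix allows us to write

$$A_V=t_V+p_Ve^{i\phi},\qquad \bar A_V=t_V+p_Ve^{-i\phi},\qquad \phi=\arg\frac{V_{tb}V_{tq}^*}{V_{ub}V_{uq}^*}, \tag{15}$$

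with $q=d$ for $f=n$ and $q=s$ for $f=\Lambda$. We call $t_V$ and $p_V$ the tree and penguin amplitudes and take them to be nonzero. We write $\sigma=|\sin\phi|>0$ and $k=|\cos\phi|=\eta\cos\phi$, with $\eta=\pm1$. Then

$$K=2\sigma|\chi J|,\qquad J=t_\rho p_\omega-t_\omega p_\rho . \tag{16}$$

There are two cases.

*(i) $Y\bar Y\ge0$.* Here $|\cos\Theta|\le|\cos\vartheta|$. Replacing each angle by its supplement if it is obtuse, we have $\vartheta\le\Theta\le\pi/2$ and $\hat a=\cos(\Theta-\vartheta)\ge\sin\vartheta$. Thus

$$\hat a\ge S\!\left(\frac{K}{|Y+\bar Y|}\right),\qquad S(L)\equiv\frac{L}{\sqrt{1+L^2}}, \tag{17}$$

with equality when $Y=\bar Y$.

*(ii) $Y\bar Y<0$.* The two components of $v(u)$ vanish at complex values of $u$ with imaginary parts $-Y/|A_\rho|^2$ and $-\bar Y/|\bar A_\rho|^2$. These zeros lie on opposite sides of the real axis. The penguin-to-tree ratio and the asymmetry are

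$$\xi(u)=\frac{(u+i)p_\rho+\chi p_\omega}{(u+i)t_\rho+\chi t_\omega}=\frac{p_\rho}{t_\rho}+\frac{\chi J/t_\rho^2}{u+i+\chi t_\omega/t_\rho},\qquad a=\frac{-2\sin\phi\,{\rm Im}\,\xi}{|\xi+\cos\phi|^2+\sigma^2}. \tag{18}$$

Suppose that $Y_t\equiv|t_\rho|^2+{\rm Im}(\chi t_\rho^*t_\omega)$ is nonzero. The Möbius map $\xi(u)$ then sends the real axis to a circle of diameter

$$d=|\chi J|/|Y_t|, \tag{19}$$

and the two zeros to the points $-e^{\mp i\phi}$. One of these points therefore lies inside the circle.

For $\hat a<1$, the region of the $\xi$ plane where $|a|>\hat a$ consists of two open discs. They have centers $-\cos\phi\pm i\sigma/\hat a$ and radius $\sigma\sqrt{1-\hat a^2}/\hat a$, and each contains one of the points $-e^{\pm i\phi}$. By the definition of $\hat a$ the circle meets neither disc, so it encloses one of them. Comparing radii gives

$$\hat a\ge S(2\sigma/d), \tag{20}$$

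which also holds if $\hat a=1$. Interchanging trees and penguins only reverses the sign of $a$. Hence Eq. (20) remains true with $Y_t$ replaced by $Y_p\equiv|p_\rho|^2+{\rm Im}(\chi p_\rho^*p_\omega)$.

We now fix the four moduli and leave the three relative strong phases free. Let

$$r_V=|p_V/t_V|,\qquad \mu=|\chi t_\omega/t_\rho|,\qquad G_{VW}=1+k(r_V+r_W)+r_Vr_W . \tag{21}$$

From Eq. (15), $v_V^\dagger v_W=2[t_V^*t_W+p_V^*p_W+\cos\phi\,(t_V^*p_W+p_V^*t_W)]$. In units where $|t_\rho|=1$, the triangle inequality gives

$$\mu|r_\omega-r_\rho|\le|\chi J|\le\mu(r_\omega+r_\rho),\qquad |Y+\bar Y|\le2(G_{\rho\rho}+\mu G_{\rho\omega}),$$

$$Y_t\ge1-\mu,\qquad Y_p\ge r_\rho(r_\rho-\mu r_\omega).$$

Inserting these in Eqs. (17) and (20), we find for all strong phases

$$\boxed{\hat a\ge S\big(\min(L_1,L_2)\big)} \tag{22}$$

where

$$L_1=\frac{\mu\sigma|r_\omega-r_\rho|}{G_{\rho\rho}+\mu G_{\rho\omega}},\qquad L_2=\frac{2\sigma\max\{1-\mu,\ r_\rho(r_\rho-\mu r_\omega),\ 0\}}{\mu(r_\rho+r_\omega)} . \tag{23}$$

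The case $K=0$ is included, since it forces $L_1=0$.

When $L_1\le L_2$, Eq. (22) is the exact minimum. To see this, choose

$$t_\rho=1,\qquad p_\rho=\eta r_\rho,\qquad \chi t_\omega=i\mu,\qquad \chi p_\omega=i\eta\mu r_\omega . \tag{24}$$

Then $Y=\bar Y=G_{\rho\rho}+\mu G_{\rho\omega}$ and $K=2\mu\sigma|r_\omega-r_\rho|$, so that $\hat a=S(L_1)$.

The bound is positive precisely when

$$r_\omega\ne r_\rho\qquad{\rm and}\qquad |\chi|\,\min\big(|t_\omega/t_\rho|,\ |p_\omega/p_\rho|\big)<1 . \tag{25}$$

Neither condition can be weakened. If the first fails, the phases (24) make $\xi$ a real constant. If the second fails, we may take $t_\rho,p_\rho>0$ and choose the other two phases so that ${\rm Im}(\chi t_\omega)=-t_\rho$ and ${\rm Im}(\chi p_\omega)=-p_\rho$. Then $\xi(u)$ is again real for all real $u$. In both cases $a$ vanishes identically. *Thus Eq. (25) is necessary and sufficient for an asymmetry to be present for every choice of strong phases.*

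### II.4 Equal tree amplitudes

If the tree amplitude produces the vector meson only through its $u\bar u$ component, then $t_\omega=t_\rho\equiv t$, as in Ref. [8]. The difference $D=p_\omega-p_\rho$ measures the production of the $d\bar d$ component. We now fix $r\equiv r_\rho$ and $|D/t|$, and leave the phases of $p_\rho/t$ and $D/t$ free. Since $J=tD$, the diameter (19) does not depend on these phases:

$$d=\frac{|\chi|}{1+{\rm Im}\,\chi}\left|\frac Dt\right| . \tag{26}$$

Using $v_\rho^\dagger(v_\omega-v_\rho)=2D(p_\rho^*+t^*\cos\phi)$ and setting $t=1$, we have

$$K=2(1+{\rm Im}\,\chi)\,\sigma d,\qquad |Y+\bar Y|\le2(1+{\rm Im}\,\chi)\,[1+2kr+r^2+d(r+k)].$$

Equations (17) and (20) then give

$$\boxed{\hat a\ge S\big(\min(L_3,L_4)\big)},\qquad L_3=\frac{\sigma d}{1+2kr+r^2+d(r+k)},\qquad L_4=\frac{2\sigma}{d}. \tag{27}$$

This is the exact minimum whenever $L_3\le L_4$ or $r\ge\frac12$. For $L_3\le L_4$, take $p_\rho=\eta r$ and $\chi D=i\eta|\chi D|$. Then $Y=\bar Y$ and the inequality for $|Y+\bar Y|$ is saturated.

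For $L_4<L_3$ we have $d^2>2(1+r^2+dr)$, which for $r\ge\frac12$ implies $|r-1/r|\le d$. Each of the two circles on which $|a|=S(L_4)$ has diameter $d$, and its center has modulus $\sqrt{1+d^2/4}$. Such a circle contains a point of modulus $r$ exactly when $|r-1/r|\le d$. We place $p_\rho$ at that point. Varying the phase of $D$ rotates the circle $\xi(u)$ about it, so the two circles can be made to coincide.

### II.5 Sum over helicities and finite mass bins

For the asymmetry $a_{\rm tot}$ of the helicity-summed rates we keep $t_\omega=t_\rho$ and regard $t$, $p_\rho$ and $D$ as four-component vectors. We define $r$ and $d$ with norms in place of moduli, and put

$$\hat t=t/\|t\|,\qquad \kappa=|\hat t^\dagger D|/\|D\| . \tag{28}$$

In factorization all three vectors are parallel, so $\kappa=1$ and $a_{\rm tot}=a$. More generally, $\kappa\ge1-2\epsilon$ if one helicity carries at least a fraction $1-\epsilon$ of both $\|t\|^2$ and $\|D\|^2$.

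Write $u+i+\chi=(1+{\rm Im}\,\chi)(u'+i)$ and $u'=\cot(\tau/2)$, so that $1/(u'+i)=(1-e^{-i\tau})/2i$. Apart from a known common factor, the baryon and antibaryon amplitudes are $\hat t+e^{\pm i\phi}\xi$, where now

$$\xi=c-b\,e^{-i\tau},\qquad b=\frac{\chi D}{2i(1+{\rm Im}\,\chi)\|t\|},\qquad c=\frac{p_\rho}{\|t\|}+b,\qquad \|b\|=\frac d2 . \tag{29}$$

Then $a_{\rm tot}=F/H$, with $F=-2\sin\phi\,{\rm Im}(\hat t^\dagger\xi)$ and $H=\sigma^2+\|\xi+\hat t\cos\phi\|^2$. For some constant $\tau_0$,

$$F(\tau)-F(\tau+\pi)=2\kappa\sigma d\cos(\tau-\tau_0),\qquad H(\tau)+H(\tau+\pi)=2M, \tag{30}$$

where $M=\sigma^2+\|c+\hat t\cos\phi\|^2+d^2/4$. The inequality $\|c+\hat t\cos\phi\|\le r+k+d/2$ gives $M\le\sigma d\,(1/L_3+1/L_4)$. Applying $|F|\le\hat a_{\rm tot}H$ at $\tau_0$ and $\tau_0+\pi$, we obtain

$$\hat a_{\rm tot}\ge\frac{\kappa\sigma d}{M}\ge\kappa\,\frac{L_3L_4}{L_3+L_4}. \tag{31}$$

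Cancellations between helicities therefore cannot remove the asymmetry unless $t^\dagger D=0$.

It is not necessary to know where the peak lies. Give each event the known positive weight which makes the two distributions proportional to $(H\pm F)\,{\rm d}\tau$. Take four bins of half-width $\pi/6$ centered at $\tau=\pm\pi/4$ and $\pm3\pi/4$. These are the intervals $0.13<|u'|<0.77$ and $1.30<|u'|<7.60$, all within 35 MeV of $m_\omega$.

Averaging Eq. (30) over a bin multiplies the cosine by $3/\pi$ and leaves $M$ unchanged. For one of the two opposite pairs of bins the cosine at the center has modulus at least $1/\sqrt2$. Hence at least one bin has an asymmetry of magnitude

$$|a_{\rm bin}|\ge\frac{3}{\pi\sqrt2}\,\kappa\,\frac{L_3L_4}{L_3+L_4}. \tag{32}$$

Finally, $\|D\|$ can be traded for the measurable ratio $R$, now summed over helicities. Let

$$w^2=\sigma^2+\big\|\,p_\rho/\|t\|+\hat t\cos\phi\,\big\|^2\le1+2kr+r^2 .$$

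Then $M\le w^2+wd+d^2/2$. Since $\|v_\rho\|=\sqrt2\,w\|t\|$ and $\|v_\omega-v_\rho\|=\sqrt2\|D\|$, the triangle inequality confines $z=d/w$ between

$$z_\pm=\frac{|\chi|\,|\sqrt R\pm1|}{1+{\rm Im}\,\chi}.$$

The function $g(z)=z/(1+z+z^2/2)$ rises to a single maximum and then falls. The first inequality in Eq. (31) therefore yields

$$\hat a_{\rm tot}\ge\frac{\kappa\sigma}{\sqrt{1+2kr+r^2}}\,\min\{g(z_-),g(z_+)\}. \tag{33}$$

## III. Numerical results for $\Lambda_b\to n(\Lambda)\pi^+\pi^-$

All the numbers below follow by substitution in the formulas of Sect. II. We use the central value $\tilde\Pi_{\rho\omega}=(-3500-300i)\ {\rm MeV}^2$ [7].

We first compare Eq. (12) with Ref. [8]. We take the $N_c=2$ amplitudes from its Tables 1 and 2, its weak phases $\phi^n=126^\circ$ and $\phi^\Lambda=-72^\circ$, and the value $m_\omega\Gamma_\omega=6590\ {\rm MeV}^2$ current at the time. The amplitudes depend on the momentum transfer $q^2$ in the penguin diagram.

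For $q^2/m_b^2=0.3$ and $t=1$ we find $(Y,\bar Y,K)=(1.05,2.21,1.33)$ for the neutron and $(12.53,5.51,7.06)$ for the $\Lambda$. These give $\hat a=66\%$ and $68\%$. For $q^2/m_b^2=0.5$ we find 50% and 75%. The published magnitudes are 66%, 68%, 50% and 76%.

With current parameters [17], $m_\omega\Gamma_\omega=6790\ {\rm MeV}^2$ and

$$\chi=-0.515-0.044i,\qquad \phi^n=88^\circ,\qquad \phi^\Lambda=-115^\circ . \tag{34}$$

The ratios $|V_{tb}V_{tq}^*/V_{ub}V_{uq}^*|$ are 2.36 for $q=d$ and 48.9 for $q=s$. The penguin amplitudes of Ref. [8] must accordingly be multiplied by 0.709 and 0.866. The results are listed in Table 1.

In every row $L_1<L_2$ and $L_3<L_4$, so the last two columns are exact minima. They refer to different constraints: Eq. (27) holds $|D|$ fixed with $t_\omega=t_\rho$, while Eq. (22) holds $|p_\omega|$ fixed and also frees the relative phase of the trees.

**Table 1.** Peak asymmetry in percent, with the phases of factorization and minimized over the strong phases.

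| $f$ | $N_c$ | $q^2/m_b^2$ | $p_\rho/t$ | $D/t$ | $d$ | Factorization, Eq. (12) | Minimum, Eq. (27) | Minimum, Eq. (22) |
|---|---|---|---|---|---|---|---|---|
| $n$ | 2 | 0.3 | $-0.274-0.034i$ | $1.086+0.096i$ | 0.590 | 81 | 41.9 | 15.7 |
| $n$ | 2 | 0.5 | $-0.206-0.113i$ | $0.891+0.323i$ | 0.513 | 62 | 39.0 | 14.6 |
| $n$ | 3 | 0.3 | $-1.159-0.134i$ | $2.953+0.272i$ | 1.60 | 87 | 34.4 | 7.9 |
| $n$ | 3 | 0.5 | $-0.889-0.449i$ | $2.403+0.911i$ | 1.39 | 71 | 36.9 | 8.8 |
| $\Lambda$ | 2 | 0.3 | $2.570+0.017i$ | $6.005+0.563i$ | 3.26 | 94 | 15.0 | 11.6 |
| $\Lambda$ | 2 | 0.5 | $2.539+0.056i$ | $4.859+1.889i$ | 2.82 | 99 | 14.1 | 10.6 |
| $\Lambda$ | 3 | 0.3 | $9.93+0.06i$ | $-6.71-0.04i$ | 3.63 | 7 | 2.3 | 2.5 |
| $\Lambda$ | 3 | 0.5 | $9.80+0.21i$ | $-6.63-0.14i$ | 3.59 | 7 | 2.3 | 2.5 |

For the neutron the moduli need be known only roughly. Suppose that

$$0.5\le d\le1.65,\qquad r\le0.74\,d . \tag{35}$$

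With $\sigma=0.999$ and $k=0.035$ we have $\sigma/L_3\le1/d+0.087+1.288\,d$. The right side is convex in $d$ and below 2.82 at both ends of the interval. Also $L_4>1.2$. For all phases of $p_\rho/t$ and $D/t$, Eqs. (27), (31) and (32) then give

$$\hat a^{\,n}>\tfrac13,\qquad \hat a^{\,n}_{\rm tot}\ge0.27\,\kappa,\qquad |a^{\,n}_{\rm bin}|\ge0.18\,\kappa . \tag{36}$$

For both values of $q^2$, the region (35) contains the factorization moduli for every $2\le N_c\le3$. To show this, let $\beta_0$ be the phase of $D$ at $N_c=3$, and replace $|D|$ by ${\rm Re}(e^{-i\beta_0}D)$ in the two inequalities of Eq. (35) which bound $|D|$ from below. The resulting stronger conditions define a convex set in $(t,p_\rho,D)$ with $t>0$. By Table 1 they hold at both $N_c=2$ and $N_c=3$. Since the amplitudes are linear in $1/N_c$, they hold in between.

The tree amplitude may be larger than factorization suggests. Allowing $d$ to fall to 0.2, which corresponds to a tree at least 2.5 times its $N_c=2$ value, still leaves $\hat a^{\,n}>18\%$.

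For the $\Lambda$ there is no comparable bound uniform in $N_c$. The real part of $D$ changes sign at $N_c\simeq2.7$, where the mixing effect almost disappears. Here Eq. (33) is the useful form. Isospin forbids QCD penguins in $\Lambda_b\to\Lambda\rho^0$, so they do not affect $r$, and their uncertain size is absorbed into the measurable ratio $R$.

The branching ratios of Ref. [10] give $R\simeq7$ at their central values. For $N_c=2$, which that work finds to be favored by $\Lambda_b\to\Lambda\phi$, they give $R$ between 18 and 28. Throughout $4\le R\le30$ we have $g(z_\pm)\ge0.32$, and hence

$$\hat a^{\,\Lambda}_{\rm tot}\ge0.08\,\kappa\qquad{\rm for}\quad r\le3,\quad 4\le R\le30 . \tag{37}$$

## IV. Summary and discussions

We have determined how far unknown strong phases can reduce the CP asymmetry generated by $\rho-\omega$ mixing. For each helicity the peak is given by Eq. (12), and it is bounded from below by CP-averaged data through Eq. (13). At fixed moduli it survives every choice of phases if and only if Eq. (25) holds. Equations (22) and (27) give its exact minimum for all the amplitudes in Table 1, and Eqs. (31)–(33) extend the bound to summed helicities and fixed mass bins.

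With equal tree amplitudes and the moduli of factorization, the peak exceeds one third in $\Lambda_b\to n\pi^+\pi^-$ for all $2\le N_c\le3$ and all penguin phases. In $\Lambda_b\to\Lambda\pi^+\pi^-$ it exceeds 14% at $N_c=2$. If the phases of factorization are kept as well, current parameters raise the $N_c=2$ predictions of Ref. [8] to 62–81% and 94–99%, respectively.

Apart from Eq. (4), the derivations do not depend on the parent or the recoiling hadron. They apply equally to $B$ decays, where the $\rho-\omega$ region is now resolved [18]. An experimental upper limit on $\hat a$ becomes, through Eq. (22), a constraint on the moduli which cannot be evaded by adjusting strong phases.

Several limitations remain. The inequalities are exact consequences of Eq. (1) and the stated hypotheses, but the percentages depend on moduli which we have not calculated from QCD. We have not shown that Eq. (22) is optimal when $L_2<L_1$, or that the bounds of II.5 are optimal. The $\pi\pi$ $S$ wave and crossed-channel resonances must be separated in an amplitude analysis, and the mass resolution has not been included.

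The measurements will also require much more data. The neutron channel is difficult at a hadron collider. For the $\Lambda$ channel, LHCb has about 640 events at a branching ratio of $5.3\times10^{-6}$ [3]. At similar efficiency, a $\Lambda\rho^0$ branching ratio near $10^{-7}$ [10] accounts for only about a dozen of them. A measurement of $\Lambda_b\to\Lambda\omega$ would be a useful first step, since it constrains $R$ in Eq. (33).
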